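\documentclass{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb,url}

\newcommand{\gl}{{\mathfrak g \mathfrak l}}
\newcommand{\cx}{{\mathbb C}}
\newcommand{\oP}{{\mathbb P}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sR}{{\mathcal R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\diag}{\operatorname{diag}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theorema}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Gelfand-Zeitlin actions and linear pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bielawski and Pidstrygach used Nahm's equations to identify the symplectic manifold of $n\times n$ matrices with a cyclic vector, together with its Gelfand-Zeitlin action, with a space of based rational maps into the manifold of full flags in $\cx^{n+1}$. We give a short and elementary proof. The rational map attached to $(B,b)$ is the flag of row spaces of the pencil $(z-B\mid -b)$, and the two symplectic forms are matched by factorising the matrix $(B^{n-1}b,\dots,Bb,b)$.
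\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

Write $B_{(m)}$ for the upper-left $m\times m$ block of a complex $n\times n$ matrix $B$. The functions
\begin{equation}\label{GZ}
\mu_{mi}=\tr\bigl(B_{(m)}\bigr)^i,\qquad 1\leq i\leq m\leq n,
\end{equation}
Poisson-commute on $\gl(n,\cx)$. Their flows make up the Gelfand-Zeitlin action, studied by Kostant and Wallach \cite{KW1,KW2}. The same functions generate an action of $\cx^{n(n+1)/2}$ on the symplectic manifold
$$V_n=\{(B,b)\in\gl(n,\cx)\times\cx^n;\enskip b,Bb,\dots,B^{n-1}b\ \text{span}\ \cx^n\}.$$

Let $\sR_n$ be the space of based rational maps of degree $(1,\dots,n)$ from $\oP^1$ to the manifold of full flags in $\cx^{n+1}$. It is also symplectic. The poles of such a map are the roots of monic polynomials $q_1,\dots,q_n$ with $\deg q_i=i$, and the symmetric functions of these roots generate an action of $\cx^{n(n+1)/2}$ on $\sR_n$. The main theorem of Bielawski and Pidstrygach \cite[Theorems 1 and 6.2]{BP} says that $V_n$ and $\sR_n$ are canonically and equivariantly symplectomorphic. We prove it in the following explicit form.

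\begin{theorema}\label{main}
For $(B,b)\in V_n$ and $z\in\cx$, let $\Phi(B,b)(z)$ be the flag whose $i$-th subspace is spanned by the first $i$ rows of the $n\times(n+1)$ matrix $(z-B\mid -b)$. Then $\Phi:V_n\to\sR_n$ is an isomorphism of varieties and a symplectomorphism. It satisfies $\Phi^\ast q_i=\det(z-B_{(i)})$, and it is equivariant for the Gelfand-Zeitlin action.
\end{theorema}

The proof in \cite{BP} presents $V_n$ as a symplectic quotient and recognises the quotient as a moduli space of solutions to Nahm's equations. It then quotes Hurtubise's classification of monopoles \cite{Hu} and Bielawski's computation of their symplectic form (cf. \cite{Bi}). A more recent route passes through the Coulomb branch of the quiver $\cx\to\cx^2\to\dots\to\cx^n$, which is identified with $\sR_n$ in \cite{BFN} and with $V_n$ in \cite[Proposition 5.1]{Di}. Our proof uses only linear algebra and the fact that $\sO(-1)$ has no cohomology on $\oP^1$. It also shows, with no further work, that the symplectic form of $\sR_n$ extends across maps with multiple poles and that the flows on $\sR_n$ are complete.

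Two of the ingredients are known. The pencil and its rank criterion are classical in control theory \cite{Ha,MH}, and Bryan and Elek \cite{BE} (see also \cite{BEMSV}) used them to identify based linear maps into the flag manifold with $GL(n,\cx)\times\cx^n$. Proposition \ref{pencil} is in substance their result. Darboux coordinates built from the eigenvalues of the $B_{(m)}$ were found on adjoint orbits by Gerasimov, Kharchev and Lebedev \cite{GKL} and by Kostant and Wallach \cite{KW2}, and were put in matrix terms by Shomron and Parlett \cite{SP}. We take from \cite{KW1,KW2} the idea of moving a generic matrix to Hessenberg form by the Gelfand-Zeitlin action. What we add is the link between the two. The numerators of the rational map are precisely the polynomials which carry out this reduction (Lemma \ref{P}), and the resulting factorisation gives the symplectic form in a few lines (Proposition \ref{darboux}).

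\tableofcontents

\part{Rational maps}

\section{Based maps of degree $(1,\dots,n)$}

\subsection{Poles and numerators}
We regard $\cx^{n+1}$ as a space of rows, with basis $\ep_1,\dots,\ep_{n+1}$. (In \cite{BP} the basis is numbered in the opposite order.) A point of $\sR_n$ is a chain of subbundles
$$0=E_0\subset E_1\subset\dots\subset E_n\subset\sO_{\oP^1}^{n+1}$$
such that $E_i$ has rank $i$, degree $-i$, and fibre $\langle\ep_1,\dots,\ep_i\rangle$ at $\infty$. The conditions on the degree and on the fibre say that $\Lambda^iE_i$ is spanned over $\cx$ by a nowhere vanishing polynomial $w_i(z)$ with leading term $z^i\,\ep_1\wedge\dots\wedge\ep_i$. This polynomial is unique. The coefficients of $w_1,\dots,w_n$ embed $\sR_n$ in an affine space and give it its usual structure of a variety.

We single out two components of $w_i$:
\begin{equation}\label{plucker}
w_i=q_i\,\ep_1\wedge\dots\wedge\ep_i-y_i\,\ep_1\wedge\dots\wedge\ep_{i-1}\wedge\ep_{i+1}+\cdots,
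\end{equation}
and we put $q_0=1$. The roots $z^i_1,\dots,z^i_i$ of the monic polynomial $q_i$ are the {\em poles}, i.e. the points at which the map meets the $i$-th Schubert divisor. Away from the poles, the flag is given by the rows of an upper-triangular unipotent matrix, whose $(i,i+1)$-entry is $-y_i/q_i$.

\subsection{Symplectic structure}
Let $\sR_n^\circ$ be the open set on which the roots of $q_1\cdots q_n$ are simple. On this set we define the {\em numerator} $p_i$ to be the polynomial of degree less than $i$ such that
\begin{equation}\label{p}
p_i\,q_{i-1}\equiv y_i\pmod{q_i}.
\end{equation}
The values $p^i_j=p_i(z^i_j)$ are nonzero (Lemma \ref{P}), and the symplectic form of $\sR_n$ is given on $\sR_n^\circ$ by
\begin{equation}\label{omegaR}
\omega_\sR=\sum_{i=1}^n\sum_{j=1}^i\frac{dp^i_j}{p^i_j}\wedge dz^i_j.
\end{equation}
This is the formula of \cite[\S2.3]{BP}, where the normalisation of the numerators is left implicit. We check in the Appendix that \eqref{p} is the appropriate normalisation, and that $\omega_\sR$ is also the standard form of \cite{FKMM}. The proof of Theorem \ref{main} uses nothing about $\omega_\sR$ except \eqref{omegaR}.

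\section{A description of $\sR_n$ by pencils}

{\sl Notation.} We write $e_i$ for the last standard column vector of $\cx^i$, and $b_{(i)}\in\cx^i$ for the first $i$ entries of column $i+1$ of the matrix $(B\mid b)$. Thus $b_{(n)}=b$, and $(B_{(i)}\mid b_{(i)})$ consists of the first $i$ rows of $B_{(i+1)}$ when $i<n$.

\begin{proposition}\label{pencil}
The map $\Phi$ is an isomorphism of varieties $V_n\to\sR_n$, under which
\begin{equation}\label{minors}
q_i(z)=\det\bigl(z-B_{(i)}\bigr),\qquad y_i(z)=e_i^T\adj\bigl(z-B_{(i)}\bigr)\,b_{(i)}.
\end{equation}
\end{proposition}

\begin{proof}
The rows which annihilate all $B^kb$ form a $B$-invariant subspace. Hence $b$ is cyclic if and only if no left eigenvector of $B$ annihilates $b$, that is, if and only if $L(z)=(z-B\mid -b)$ has rank $n$ for every $z\in\cx$.

The rows of $L$ are $\ell_i=z\ep_i-m_i$, where $m_1,\dots,m_n$ are the rows of $(B\mid b)$. If $b$ is cyclic, then $\ell_1\wedge\dots\wedge\ell_i$ vanishes nowhere and has leading term $z^i\,\ep_1\wedge\dots\wedge\ep_i$. So $\Phi$ is a morphism to $\sR_n$, with $w_i=\ell_1\wedge\dots\wedge\ell_i$. The components in \eqref{plucker} are minors of $L$, and Cramer's rule gives \eqref{minors}.

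Conversely, take a point $(E_i)$ of $\sR_n$. Every $E_i/E_{i-1}$ is isomorphic to $\sO(-1)$, so $H^0(E_i)=H^1(E_i)=0$ by induction. Let $E_i(1)$ be the sheaf of sections with at most a simple pole at $\infty$. The exact sequence
$$0\to E_i\to E_i(1)\to E_i|_\infty\to 0$$
shows that taking the coefficient of $z$ is an isomorphism from $H^0(E_i(1))$ to $\langle\ep_1,\dots,\ep_i\rangle$. Therefore $E_i$ has exactly one section of the form $\ell_i=z\ep_i-m_i$ with $m_i$ constant. The product $\ell_1\wedge\dots\wedge\ell_i$ is a polynomial multiple of $w_i$ with the same leading term, so it equals $w_i$. Thus $\ell_1,\dots,\ell_i$ are a basis of $E_i$ at every $z\in\cx$, and the matrix with rows $m_1,\dots,m_n$ is the unique preimage of $(E_i)$ in $V_n$. Finally, $m_i$ is the unique solution of the linear system $m_i\wedge w_i=z\ep_i\wedge w_i$, so it depends regularly on the coefficients of $w_i$.
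\end{proof}

From now on we view $q_i,y_i,p_i$ as functions of $(B,b)$, and we put $V_n^\circ=\Phi^{-1}(\sR_n^\circ)$. This set is dense, since it is defined by finitely many nonempty Zariski open conditions on $B$. Indeed, $q_i$ has simple roots for a generic diagonal $B$, and for $i<k$ we get $q_i=z^i$, $q_k=z^k-1$ by taking $B_{(k)}$ to be the matrix of the cycle $(1\,2\dots k)$.

\begin{lemma}\label{P}
On $V_n^\circ$, the matrix $P_i=p_i(B_{(i)})$ is invertible and $P_ie_i=b_{(i)}$.
\end{lemma}

\begin{proof}
Let $\lambda$ be a root of $q_i$ and put $v=e_i^T\adj(\lambda-B_{(i)})$. By \eqref{minors},
$$vB_{(i)}=\lambda v,\qquad ve_i=q_{i-1}(\lambda)\neq0,\qquad vb_{(i)}=y_i(\lambda).$$
Hence $vP_ie_i=p_i(\lambda)q_{i-1}(\lambda)=vb_{(i)}$. The eigenvectors $v$ belonging to the $i$ distinct roots form a basis, so $P_ie_i=b_{(i)}$.

Suppose that $p_i(\lambda)=0$, so that $vb_{(i)}=0$. If $i=n$, then $b$ is not cyclic. If $i<n$, then $(v,0)$ is a left eigenvector of $B_{(i+1)}$, and $\lambda$ is a common root of $q_i$ and $q_{i+1}$. Both are impossible on $V_n^\circ$, so the eigenvalues $p_i(\lambda)$ of $P_i$ are nonzero.
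\end{proof}

\part{Gelfand-Zeitlin actions}

\section{The manifold of cyclic pairs}

\subsection{The symplectic form}
For a matrix-valued function $X$ and an invertible matrix-valued function $g$, put
$$\theta(X,g)=\tr\bigl(X\,dg\,g^{-1}\bigr).$$
The Leibniz rule gives
\begin{equation}\label{leibniz}
\theta(X,gh)=\theta(X,g)+\theta\bigl(g^{-1}Xg,h\bigr).
\end{equation}

Let $K=(B^{n-1}b,\dots,Bb,b)$. The map $(B,b)\mapsto(K,B)$ embeds $V_n$ in the right-trivialised cotangent bundle $T^\ast GL(n,\cx)$ as the set on which $K^{-1}BK$ is a companion matrix. The symplectic form of $V_n$ is the restriction of the canonical one:
\begin{equation}\label{omegaV}
\omega_V=-d\,\theta(B,K).
\end{equation}
This is the form of \cite[\S6.1]{BP}. The order of the columns of $K$ does not affect it, and the sign is the one which makes $B$ the moment map for the action $g.(B,b)=(gBg^{-1},gb)$. Indeed, $\theta(B,K)$ is invariant and takes the value $\tr B\xi$ on the vector field $X_\xi$ generated by $\xi\in\gl(n,\cx)$, so that
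\begin{equation}\label{moment}
\omega_V(X_\xi,\cdot)=\tr(\xi\,dB).
\end{equation}

Nondegeneracy follows from \eqref{moment}. A vector in the kernel of $\omega_V$ is annihilated by $dB$, so it changes only $b$. As $b$ is cyclic, this vector is the value of $X_\xi$ for some polynomial $\xi$ in $B$, and then \eqref{moment} forces $\xi=0$.

\subsection{The flows}\label{flows}
Fix $m$ and $i$, and view $\xi=i\,(B_{(m)})^{i-1}\in\gl(m,\cx)$ as an element of $\gl(n,\cx)$. Then $d\mu_{mi}=\tr(\xi\,dB)$, and the action of $e^{t\xi}$ does not change $B_{(m)}$. By \eqref{moment}, the Hamiltonian flow of $\mu_{mi}$ is therefore
$$(B,b)\mapsto e^{t\xi}.(B,b),\qquad t\in\cx.$$
It fixes $B_{(k)}$ for $k\leq m$ and conjugates $B_{(k)}$ for $k>m$, so it preserves all the functions \eqref{GZ}. Hence these flows commute. They define the Gelfand-Zeitlin action on $V_n$.

\section{The equivariant symplectomorphism}

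\begin{proposition}\label{darboux}
On $V_n^\circ$, the $1$-form $\theta(B,K)-\sum_{i,j}z^i_j\,dp^i_j/p^i_j$ is exact.
\end{proposition}

\begin{proof}
Define $g_1=P_1$ and $g_i=P_i\diag(g_{i-1},1)$, and let $H_i=g_i^{-1}B_{(i)}g_i$. Lemma \ref{P} shows that $g_i$ is invertible and that $g_ie_i=b_{(i)}$. Since $P_i$ commutes with $B_{(i)}$,
$$H_i=\begin{pmatrix}g_{i-1}^{-1}&0\\0&1\end{pmatrix}\begin{pmatrix}B_{(i-1)}&b_{(i-1)}\\ \ast&\ast\end{pmatrix}\begin{pmatrix}g_{i-1}&0\\0&1\end{pmatrix}=\begin{pmatrix}H_{i-1}&e_{i-1}\\ \ast&\ast\end{pmatrix}.$$
By induction, $H=H_n$ has ones on the superdiagonal and zeros above it. Consequently
$$K=g_nu,\quad\text{where}\quad u=(H^{n-1}e_n,\dots,He_n,e_n)$$
is lower-triangular and unipotent. We now apply \eqref{leibniz} three times.

First, the matrix $du\,u^{-1}$ is strictly lower-triangular, with subdiagonal entries $du_{k+1,k}$. Hence
$$\theta(B,K)=\theta(B,g_n)+\theta(H,u)=\theta(B,g_n)+d\sum_{k=1}^{n-1}u_{k+1,k}.$$

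Second, $P_i$ commutes with $B_{(i)}$, so $\theta(B_{(i)},g_i)=\theta(B_{(i)},P_i)+\theta(B_{(i-1)},g_{i-1})$. Hence
$$\theta(B,g_n)=\sum_{i=1}^n\theta\bigl(B_{(i)},P_i\bigr).$$

Third, $B_{(i)}$ has simple eigenvalues, so locally there is a holomorphic $G$ with $G^{-1}B_{(i)}G=Z=\diag(z^i_1,\dots,z^i_i)$. Then $P_iG=GD$, where $D=\diag(p^i_1,\dots,p^i_i)$. Applying \eqref{leibniz} to both sides and cancelling $\theta(B_{(i)},G)$ gives
\[\theta\bigl(B_{(i)},P_i\bigr)=\theta(Z,D)=\sum_{j=1}^i z^i_j\,\frac{dp^i_j}{p^i_j}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{pencil}, $\Phi$ is an isomorphism of varieties and $\Phi^\ast q_i=\det(z-B_{(i)})$. Differentiating the form in Proposition \ref{darboux} gives $\omega_V=\Phi^\ast\omega_\sR$ on the dense set $V_n^\circ$. Thus $\omega_\sR$ extends uniquely to a symplectic form on all of $\sR_n$, and $\Phi$ is a symplectomorphism.

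The power sum $\sum_j(z^m_j)^i$ of the roots of $q_m$ pulls back to $\mu_{mi}$. Hence $\Phi$ carries the flows of \S\ref{flows} to the Hamiltonian flows of these power sums. The latter are therefore complete and commute, and $\Phi$ is equivariant and intertwines the moment maps.
\end{proof}

\begin{remark}
The action on $\sR_n$ is introduced in \cite{BP} by means of the coefficients of the $q_m$, which are related to the power sums by Newton's formulae. Equivariance holds for either set of generators, provided that the same set is used on both sides. Indeed, for any polynomial $h$ in the $\mu_{mi}$, the Hamiltonian vector field of $h$ is a combination of those of the $\mu_{mi}$ with coefficients constant on orbits. It is therefore complete, and $\Phi$ carries it to the Hamiltonian vector field of the same polynomial in the power sums.
\end{remark}

\appendix
\section{Normalisation of the numerators}

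This appendix compares \eqref{omegaR} with the formulae in the literature. Put
$$y^i_j=y_i(z^i_j)=p^i_j\prod_k\bigl(z^i_j-z^{i-1}_k\bigr).$$
For the form \eqref{omegaR}, the only nonzero Poisson brackets among the $z^i_j$ and $p^i_j$ are $\{z^i_j,p^i_j\}=p^i_j$. So the only nonzero brackets among the $z^i_j$ and $y^i_j$ are, up to antisymmetry,
$$\{z^i_j,y^i_j\}=y^i_j,\qquad\{y^i_j,y^{i-1}_k\}=-\frac{y^i_j\,y^{i-1}_k}{z^i_j-z^{i-1}_k}.$$
These are the brackets of the symplectic structure of Finkelberg, Kuznetsov, Markarian and Mirkovi\'c \cite[\S1.2]{FKMM}, which is therefore $\omega_\sR$.

In \cite{BP}, the form is given by the expression \eqref{omegaR} and is holomorphic on the whole of $\sR_n$. These two properties leave no freedom to rescale the numerators:

\begin{proposition}\label{unique}
Let $\phi^i_j$ be nonzero homogeneous rational functions of the poles. If $\omega'=\sum_{i,j}d\log(\phi^i_jp^i_j)\wedge dz^i_j$ extends to a holomorphic form on $\sR_n$, then $\omega'=\omega_\sR$.
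\end{proposition}

\begin{proof}
The map $\sR_n\to\cx^{n(n+1)/2}$ given by the coefficients of the $q_i$ has a polynomial section $\sigma$ (cf. \cite[Theorem 2.3]{KW1}). Namely, given the $q_i$, let $H$ have ones on the superdiagonal, zeros above it, and remaining entries defined by
$$zq_{i-1}-q_i=\sum_{k\leq i}H_{ik}\,q_{k-1}.$$
Expansion along the last row gives $\det(z-H_{(i)})=q_i$, and $e_n$ is cyclic for $H$, so we may take $\sigma=\Phi(H,e_n)$.

The difference $\omega'-\omega_\sR=\sum d\log\phi^i_j\wedge dz^i_j$ involves only the poles. It is therefore the pullback of the holomorphic $2$-form $\beta=\sigma^\ast(\omega'-\omega_\sR)$ on $\cx^{n(n+1)/2}$, and $\beta$ has weight $1$ under dilation of the poles. But the coefficients of the $q_i$ have weights at least $1$, so every term in the Taylor series of a holomorphic $2$-form has weight at least $2$. Hence $\beta=0$.
\end{proof}

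In particular, the factor $q_{i-1}$ in \eqref{p} cannot be omitted. Replacing $p^i_j$ by $y^i_j$ in \eqref{omegaR} adds the form
$$\sum_{i,j,k}\frac{dz^i_j\wedge dz^{i-1}_k}{z^i_j-z^{i-1}_k},$$
which is nonzero for $n\geq2$. By Proposition \ref{unique}, the resulting form does not extend holomorphically to $\sR_n$.

\end{document}
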